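# Noetherian dimer algebras via shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beil proved that a nondegenerate dimer algebra on a torus is cancellative if and only if it is noetherian, and gave eight further equivalent conditions. His proof rests on the theory of cyclic contractions, developed in several companion papers. We give a self-contained proof of the whole theorem. Its core is three short arguments about shortest paths in the universal cover. The same arguments show that cyclic contractions exist.

## 1. Introduction

### The theorem

Let $k$ be an algebraically closed field. A *dimer quiver* is a finite quiver $Q$, embedded piecewise linearly in the torus $T^2$, whose faces are discs bounded by oriented cycles. These cycles are the *unit cycles*. We compose paths from right to left.

Each arrow $a$ lies on a counterclockwise unit cycle $a^+a$ and a clockwise unit cycle $a^-a$. The *dimer algebra* is $A=kQ/I$, where $I=\langle a^+-a^-: a\in Q_1\rangle$. A *flip* replaces a subpath $a^\pm$ by $a^\mp$. Paths up to flips form a basis of $A$.

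Distinct paths $p,q\in A$ form a *non-cancellative pair* if $rp=rq\ne0$ or $pr=qr\neq0$ for some path $r$. If there is no such pair, $A$ is *cancellative*. The *ghor algebra* $\Lambda$ is the quotient of $A$ by the differences of all such pairs.

A *perfect matching* is a set $x$ of arrows containing exactly one arrow of each unit cycle. A path is *$x$-free* if it has no arrow in $x$. We call $x$ *simple* if there is an $x$-free path from any vertex to any other. The quiver is *nondegenerate* if every arrow lies in a perfect matching. In that case no unit cycle has length one: such an arrow would lie in every perfect matching, so its other face would have no further arrow, and the surface would be a sphere.

The cycle algebra $S$ is described in §2, and cyclic contractions are recalled in §5.

**Theorem** (Beil [Be1, Theorem 1.1]). *Let $A$ be a nondegenerate dimer algebra on a torus, with center $Z$. Let $\Lambda$ be its ghor algebra, with center $R$. The following are equivalent.*

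1. *$A$ is cancellative.*
2. *$A$ is noetherian.*
3. *$Z$ is noetherian.*
4. *$A$ is a finitely generated $Z$-module.*
5. *The algebras $e_iAe_i$ are pairwise isomorphic.*
6. *Each $e_iAe_i$ is isomorphic to $Z$.*
7. *Each arrow annihilates a simple $A$-module of dimension vector $1^{Q_0}$.*
8. *Each arrow lies in a simple matching.*
9. *$R=S$.*
10. *Every cyclic contraction of $A$ is trivial.*

*They are also equivalent to each of (2)–(7) with $A,Z$ replaced by $\Lambda,R$.*

### Previous work

That (1) implies (2)–(6) was known from the theory of consistent dimer models, due to Broomhead [Br], Mozgovoy–Reineke [MR], Davison [D], Bocklandt [Bo] and Ishii–Ueda [IU1].

The only proof of the full theorem that I know is Beil's. It draws on six companion papers. Its inputs include the structure theory of cycles [Be2], the existence of cyclic contractions [Be3], the description of the nilradical of $Z$ [Be4], and results on nonnoetherian loci.

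### What is new

The proof below uses none of these results, and no zigzag paths. We introduce one auxiliary condition (E), which says that every vertex lies on a cycle in every extremal direction. Section 3 proves
$$(8)\Rightarrow(1)\Rightarrow(9)\Rightarrow(\mathrm E)\Rightarrow(8).$$
Each finiteness condition then implies (E) in a few lines (§4). Cyclic contractions play no part in this.

Our proof of (8) ⇒ (1) works under a weaker hypothesis than (8). This yields a direct construction of a cyclic contraction, which settles (10) and reproves the main theorem of [Be3] (§5).

For (5) and (6), the argument in [Be1] shows that the corner rings of a non-cancellative algebra have different *images in $S$*. That statement is just (9) ⇒ (1), so §§2–5 already recover it. Section 6 proves the literal statement, that the corner rings cannot all be *abstractly* isomorphic. It has no counterpart in [Be1].

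The outside tools are Hall's marriage theorem, Brouwer's fixed point theorem, the Jordan curve theorem and, in §6 only, basic facts on toric rings. We also use two standard facts about curves:

- Closed curves on $T^2$ with linearly independent homology classes meet.
- A simple closed curve on a torus or cylinder has zero or primitive homology class.

**Credit for ideas.** Lemmas 1 and 2 are standard [MR, D, IU1]. Running an $x$-free path into a disc, as in Proposition 4, comes from [Be1, Proposition 3.3]. Proposition 5 combines Davison's use of winding numbers [D] with Busemann's device of maximizing a displacement function [Bu]. Paths like those in Proposition 6 were constructed from zigzag paths in [Br, Proposition 6.2]. The count in Proposition 8 is in the spirit of [IU2]. The idea of making a dimer model cancellative while keeping its matching polygon appears in [BIU].

## 2. Classes, geodesics and the cone of cycles

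All unit cycles at a vertex $i$ are equal in $A$, since neighboring ones differ by a flip. Call this element $\sigma_i$. Then $\sigma=\sum_i\sigma_i$ is central, because $a\sigma=aa^+a=\sigma a$.

Let $\tilde Q\subset\mathbb R^2$ be the preimage of $Q$ in the universal cover. It is strongly connected, since $a^+$ runs from the head $\mathrm h(a)$ to the tail $\mathrm t(a)$. We use the same letter for a path and a lift of it.

### Classes

Let $L$ be $\mathbb Z^{Q_1}$ modulo the differences of unit cycles. Each path $p$ has a *class* $[p]\in L$, and this grades $A$. Write $[\sigma]$ for the class of a unit cycle. Counting the arrows of a perfect matching $x$ gives a homomorphism $x:L\to\mathbb Z$ with $x([\sigma])=1$. Let $\deg$ be the sum of all these homomorphisms. It is positive on arrows.

Let $M\subset L$ be the group of classes of closed walks, where arrows may be traversed backwards. Then $M/\mathbb Z[\sigma]=H_1(T^2)=\mathbb Z^2$. So $M\cong\mathbb Z^3$, and an element of $M$ is determined by its homology and the value of any one perfect matching.

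**Lemma 1.** *For paths $p,q$ in $Q$ with the same ends, the following are equivalent:* (a) $[p]=[q]$; (b) *$\sigma^np=\sigma^nq$ in $A$ for some $n\ge 0$;* (c) *$p=q$ in $\Lambda$.*

*Proof.* Assume (a). Then $p,q$ have lifts with the same ends. In $A[\sigma^{-1}]$ each arrow $a$ has the inverse $a^+\sigma^{-1}$, and each face boundary equals $\sigma$. The plane is simply connected, so $p=\sigma^jq$ there for some $j\in\mathbb Z$. Comparing classes gives $j=0$, which is (b).

Next, (b) implies (c) by definition. Finally, (c) implies (a) because the members of a non-cancellative pair have the same class. ∎

So the kernel of $A\to\Lambda$ consists of the elements killed by a power of $\sigma$.

Let $M_i\subset M$ be the monoid of classes of cycles at $i$. Let $N$ be the monoid generated by all the $M_i$. It is generated by the classes of the finitely many simple cycles. Write $\chi^m$ for the monomials of $k[M]$. The *cycle algebra* is $S=k[N]$; we check in §5 that this agrees with Beil's definition by contractions. By Lemma 1,
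$$B_i:=e_i\Lambda e_i=k[M_i],\qquad R=k\Big[\bigcap_iM_i\Big].$$
Indeed, a sum $\sum z_i$ with $z_i\in B_i$ commutes with an arrow $i\to j$ exactly when $z_i=z_j$ in $k[M]$. Thus **(9) says that $M_i=N$ for all $i$**.

Fix a cycle $\omega$ through all the vertices. Any cycles can be inserted into $\omega$, so
$$[\omega]+N\subset\bigcap_iM_i.\tag{$*$}$$

### Geodesics

A path in $\tilde Q$ is a *geodesic* if it has least degree among the paths with the same ends. Subpaths of geodesics are geodesics, and a closed path of positive degree is not a geodesic.

The classes of two paths in $\tilde Q$ with the same ends differ by a multiple of $[\sigma]$. Hence geodesics with the same ends have the same class, and $\deg$ may be replaced in the definition by any perfect matching $x$. In particular, $x$-free paths are geodesics.

**Lemma 2.** *Let $a$ be an arrow of $\tilde Q$. Let $p$ and $q$ be geodesics from a vertex $v$ to $\mathrm t(a)$ and $\mathrm h(a)$ respectively. Then either $ap$ is a geodesic, or $a^+q$ and $a^-q$ are geodesics.*

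*Proof.* Write $[ap]=[q]+n[\sigma]$ and $[a^\pm q]=[p]+n'[\sigma]$ with $n,n'\ge0$. Adding gives $n+n'=1$. ∎

### The cone

Let $C\subset M\otimes\mathbb R$ be the polyhedral cone spanned by $N$. It contains no line, as $\deg$ is positive on $C\setminus0$. Every homology class is represented by a cycle, so each $m\in M$ satisfies $m+n[\sigma]\in N$ for large $n$. Hence $[\sigma]$ is an interior point of $C$.

List the facets of $C$ cyclically as $F_\ell$, and the extremal rays as $\rho_\ell=F_\ell\cap F_{\ell+1}$. Projected to homology, the facets tile $\mathbb R^2$ by sectors of angle less than $\pi$.

For a face $F$ of $C$, an *$F$-cycle* is a cycle whose class lies in $F\setminus0$. There is a $\rho_\ell$-cycle for each $\ell$. Any $\rho_{\ell-1}$-cycle meets any $\rho_\ell$-cycle, because their homologies are independent. Fix a vertex $i_\ell$ where two such cycles meet.

Call a perfect matching $x$ *sourceless* if every vertex is the head of an arrow outside $x$. Simple matchings are sourceless.

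**Lemma 3.** *For each $\ell$ there is a perfect matching $x_\ell$ that vanishes on $F_\ell$, such that every vertex is reached from $i_\ell$ by an $x_\ell$-free path. In particular, $x_\ell$ is sourceless.*

*Proof.* Take the linear form $\lambda\ge0$ on $C$ that vanishes on $F_\ell$ and has $\lambda([\sigma])=1$. Extend it to a homomorphism $L\to\mathbb R$. Cycles have nonnegative $\lambda$-weight, so there is a least weight $d(j)$ of a path in $Q$ from $i_\ell$ to $j$. The new weights
$$\lambda(a)+d(\mathrm t(a))-d(\mathrm h(a))$$
are nonnegative and sum to $1$ around each face. They vanish on the arrows of $F_\ell$-cycles and of least-weight paths from $i_\ell$.

Regard the faces as the nodes of a bipartite graph whose edges are the arrows. By Hall's theorem, the arrows of positive new weight contain a perfect matching $x_\ell$. ∎

We fix these matchings. They cut out the cone: $C=\{m: x_\ell(m)\ge0\text{ for all }\ell\}$. In particular, they separate the elements of $M$. Our auxiliary condition is:

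> **(E)** For every $\ell$, every vertex lies on a $\rho_\ell$-cycle.

Clearly (9) implies (E).

## 3. The core of the proof

**Proposition 4.** *If every arrow lies in a sourceless matching, then $A$ is cancellative. In particular, (8) implies (1).*

*Proof.* We first show, by induction on degree, that any two geodesics $p,q$ from $v$ to $w$ are equal in $A$. The induction hypothesis settles the case where they share an intermediate vertex, and hence the case where they have the same last arrow. So we may assume that they bound a closed disc $D$.

The arrows at $w$ in $D$ are, in order,
$$a_0,\ b_1,\ a_1,\ \dots,\ b_s,\ a_s.$$
Here the $a_j$ are incoming, the $b_j$ are outgoing, $p$ ends with $a_0$, and $q$ ends with $a_s$.

Fix $b=b_j$ and a sourceless matching $x\ni b$. Walk backwards from $\mathrm h(b)$ along arrows outside $x$. No vertex repeats, so we eventually leave $D$. Thus some $x$-free path runs from a vertex of $p$ or $q$ to $\mathrm h(b)$. Prefixing part of $p$ or $q$ gives a path from $v$ to $\mathrm h(b)$ with at most $x(p)=x(q)$ arrows in $x$. Since $x(bp)=x(p)+1$, the path $bp$ is not a geodesic.

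Let $g$ be a geodesic from $v$ to $\mathrm h(b)$. By Lemma 2, $b^+g$ and $b^-g$ are geodesics from $v$ to $w$. They are equal in $A$, and their last arrows are $a_{j-1}$ and $a_j$. Geodesics from $v$ to $w$ with the same last arrow are equal. Letting $j$ run from $1$ to $s$ therefore gives $p=q$.

Next, every path equals a geodesic times a power of $\sigma$. This follows by induction on length. If $p$ is a geodesic and $ap$ is not, then $p=a^+q$ for a geodesic $q$, by Lemma 2 and the above. Hence $ap=\sigma q$.

Paths with the same ends and the same class are therefore equal, so $A=\Lambda$. ∎

**Proposition 5.** *(1) implies (9).*

*Proof.* **Step 1: a geodesic from $v$ to $w\ne v$ can be prolonged.**

Suppose not. Then every geodesic from $v$ to a vertex $z\ne w$ avoids $w$. By (1) and Lemma 1, any two geodesics from $v$ to $z$ are connected by flips. The intermediate paths are also geodesics, so these flips only cross faces that do not contain $w$. Hence all geodesics from $v$ to $z$ sweep out the same angle $\theta(z)\in\mathbb R$ as seen from $w$.

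Let $a:z\to z'$ be an arrow not incident to $w$. By Lemma 2, either $a$ prolongs a geodesic from $v$ to $z$, or $a^+$ prolongs a geodesic from $v$ to $z'$. In the second case the face $a^+a$ does not contain $w$. In both cases $a$ sweeps out the angle $\theta(z')-\theta(z)$. So no closed walk in $\tilde Q\setminus\{w\}$ winds around $w$, which is absurd.

**Step 2: all vertices have the same cycles.**

Fix a primitive $u\in\mathbb Z^2$. Let $c_i$ be a cycle at $i$ with homology $u$ and least possible degree $f(i)$. We claim that $f$ is constant.

Suppose not, and let $U$ be the set of vertices where $f$ is largest. Let $c$ be one of the $c_i$ with $f(i)$ smallest. All vertices of $c$ minimize $f$, so $c$ avoids $U$. For $j\in U$ and large $n$, the path $c_j^n$ is not a geodesic, because a detour along $c^n$ is shorter. So we can choose $j\in U$ and $n\ge1$ with $c_j^n$ a geodesic and $n$ as large as possible.

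Prolong $c_j^n$ until the added part first repeats a vertex of $Q$. This gives a geodesic $src_j^n$, where $s$ is a simple cycle at some vertex $l$.

Let $r'$ be an initial part of $sr$, ending at $i$. The geodesic $r'c_j$ has the same ends in $\tilde Q$ as $c_ir'$, so $f(i)\ge f(j)$. Thus all vertices of $sr$ lie in $U$. In particular, $sc_l^nr$ has the same ends and degree as $src_j^n$. So $sc_l^n$ is a geodesic.

The simple cycle $s$ is disjoint from $c$, so its homology is $0$, $-u$ or $u$. In the first two cases, $s$ or $sc_l$ is closed in $\tilde Q$, which is impossible in a geodesic. In the third case $\deg c_l\le\deg s$, so $c_l^{n+1}$ is a geodesic. This contradicts the choice of $n$, and proves the claim.

Consequently, for every $i$, each cycle of homology $u$ has class in $[c_i]+\mathbb N[\sigma]\subset M_i$. Null-homologous cycles have class in $\mathbb N[\sigma]$. This covers all simple cycles, so $M_i=N$. ∎

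**Proposition 6.** *Assume (E). Then*

(a) *every perfect matching that vanishes on a facet is simple;*

(b) *every arrow lies in some $x_\ell$.*

*In particular, (E) implies (8).*

*Proof.* (a) Suppose $x$ vanishes on $F_\ell$. A $\rho_{\ell-1}$-cycle through $i$ meets a $\rho_\ell$-cycle through $j$, and both are $x$-free.

(b) Let $a:w\to v$ be an arrow of $\tilde Q$. It suffices to find an $x_\ell$-free path $p$ from $v$ to $w$, for some $\ell$. Then $[ap]$ is a positive multiple of $[\sigma]$, so $a\in x_\ell$.

For each $\ell$, choose a $\rho_\ell$-cycle at $v$, with homology $u_\ell$. Choose also a cycle at $w$ with class in the relative interior of $F_\ell$, with homology $u'_\ell$. Both exist by (E). Lift them to curves $\alpha_\ell,\beta_\ell:\mathbb R\to\mathbb R^2$ satisfying
$$\alpha_\ell(0)=v,\quad\alpha_\ell(s+1)=\alpha_\ell(s)+u_\ell,\qquad\beta_\ell(0)=w,\quad\beta_\ell(t+1)=\beta_\ell(t)+u'_\ell.$$
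The vectors $u'_1,u_1,u'_2,u_2,\dots$ divide the plane into sectors. Define $\Phi:\mathbb R^2\to\mathbb R^2$ by
$$\Phi(su_j+tu'_\ell)=\alpha_j(s)-\beta_\ell(-t),\qquad s,t\ge0,\quad j\in\{\ell-1,\ell\}.$$
The formulas agree where sectors meet, so $\Phi$ is continuous. The map $\mathrm{id}-\Phi$ is bounded, so it has a fixed point by Brouwer's theorem.

At that point $\alpha_j(s)=\beta_\ell(-t)$. Follow $\alpha_j$ from $v$ to this meeting point, and then $\beta_\ell$ to $w$. This path is $x_\ell$-free. ∎

Thus **(1), (8), (9) and (E) are equivalent.**

## 4. Finiteness conditions and simple modules

Suppose (1) holds, and hence (9). Then $A=\Lambda$, and $e_iAe_i\cong Z=S$ is a finitely generated algebra. Deleting a cycle from a path changes it by a factor in $S$. So the finitely many paths without repeated vertices generate $A$ over $Z$. This gives (2)–(6), for both $A$ and $\Lambda$.

**Proposition 7.** *Each of (2), (3), (4), for $A$ or for $\Lambda$, implies (E).*

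*Proof.* Call a submonoid $P\subset N$ *large* if the cone it spans is dense in $C$. By $(*)$, the monoid $\bigcap M_i$ contains $[\omega]+nm$ for all $m\in N$ and $n\ge 0$. So it is large, and so is each $M_i$.

Suppose $P$ is large and $k[P]$ is noetherian. Finitely many monomials generate the ideal spanned by the nonconstant monomials. By induction on degree, their exponents generate $P$. So the cone spanned by $P$ is closed and equals $C$. Hence $P$ has a nonzero element on each $\rho_\ell$.

*Condition (2).* If $A$ or $\Lambda$ is noetherian, on either side, then so are its corner rings. So each $B_i=k[M_i]$ is noetherian, and (E) follows.

*Condition (3).* For $\Lambda$, take $P=\bigcap M_i$.

For $A$, the center $Z$ is $L$-graded, so its image in $R$ is $k[P]$ for some $P\subset\bigcap M_i$. We need only show that $P$ is large. Given $m\in\bigcap M_i$, choose a cycle of class $m$ at each vertex, and let $z\in A$ be their sum. By Lemma 1 there is a $K$ with $\sigma^K(az-za)=0$ for all arrows $a$. Then $\sigma^Kz^n$ is central for every $n$. So $K[\sigma]+nm\in P$ for every $n$, and $m$ lies in the closure of the cone spanned by $P$.

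*Condition (4).* In either case $B_i$ is finite, hence integral, over $R$. Take $0\neq m\in M_i\cap\rho_\ell$, for a suitable $i$. In an equation $\chi^{nm}=\sum_{j<n}r_j\chi^{jm}$ with $r_j\in R$, some $r_j$ involves the monomial $\chi^{(n-j)m}$. So $(n-j)m\in\bigcap M_i$, and (E) follows. ∎

**Proposition 8.** *Condition (7), for $A$ or for $\Lambda$, is equivalent to (8).*

*Proof.* Given a simple matching, let its arrows act by $0$ and all other arrows by $1$. This defines a simple module of dimension vector $1^{Q_0}$ over $\Lambda$, and hence over $A$.

Conversely, let the arrow $a$ annihilate a simple $A$-module of dimension vector $1^{Q_0}$. We may assume $|Q_0|>1$, since otherwise every perfect matching is simple. Let $X$ be the set of arrows acting by zero. The other arrows form a strongly connected quiver $H$ on $Q_0$. It suffices to find a perfect matching $x$ with $a\in x\subset X$.

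Let $n_f$ be the number of arrows of the face $f$ in $X$. The central element $\sigma$ acts by a scalar, which is $0$ because $a\in X$. So every $n_f\ge1$. If $b\in X$ has $n_f=1$ on one side, the relation $b^+=b^-$ forces the same on the other side. Call such an arrow *isolated*, and let $\iota$ be the number of isolated arrows. Euler's formula $|Q_1|=|Q_0|+\#\{\text{faces}\}$ gives
$$|Q_1\setminus X|=|Q_0|+\sum_f\Big(1-\frac{n_f}2\Big)=|Q_0|+\iota-\sum_{n_f\ge3}\Big(\frac{n_f}2-1\Big).$$

On the other hand, the outgoing arrows of $H$ at a vertex $i$ cut a neighborhood of $i$ into as many sectors. Each isolated arrow with head $i$ has a sector to itself, and an incoming arrow of $H$ lies in a further sector. Summing over $i$ gives $|Q_1\setminus X|\ge|Q_0|+\iota$.

Hence every $n_f\le2$. In the bipartite graph of faces, $X$ is therefore a disjoint union of edges and even cycles covering all nodes. Choosing alternate edges in each cycle gives the required $x$. ∎

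## 5. Cyclic contractions

Let $Q'$ be a dimer quiver obtained by contracting some arrows of $Q$. Suppose that the induced linear map $\psi:kQ\to kQ'$ sends $I$ into $I'$. Primes will denote the objects attached to $Q'$.

We follow the conventions of [Be3]. The quiver $Q'$ may have unit cycles of length one, and *pseudo-arrows*, which are arrows equal to a vertex in $A'$. It is required to be nondegenerate, in the sense that every other arrow lies in a perfect matching.

To a cycle $c$ of $Q'$ attach the monomial $\bar\tau(c)=\prod_xx^{x(c)}$, with one variable for each simple matching of $Q'$. The contraction $\psi$ is *cyclic* if $A'$ is cancellative and the monomials coming from cycles of $Q$ generate the same algebra as those of all cycles of $Q'$. This algebra is Beil's cycle algebra. The contraction is *trivial* if no arrow is contracted.

A pseudo-arrow is a loop of class $0$ in $\tilde Q'$. Section 2 and Propositions 5 and 6(a) hold for $Q'$ with the same proofs: just leave pseudo-arrows out when prolonging a geodesic.

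The map $\psi$ induces a surjection $M\to M'$. Both groups are $\mathbb Z^3$, so it is an isomorphism, and we identify them. If $A'$ is cancellative, its facet matchings are simple, so $\bar\tau(c)$ determines $[c]$. Therefore
$$\psi\text{ is cyclic}\iff A'\text{ is cancellative and }N'=N,$$
and Beil's cycle algebra is $k[N]$.

**Proof that (1) implies (10).** Suppose a cyclic contraction contracts the arrow $a$. By (8), $a$ lies in a simple matching $x$. Take an $x$-free path $p$ from $\mathrm t(a)$ to $\mathrm h(a)$. Then $\psi(p)$ is a cycle, so $[p]-[a]\in N'=N$. But $x([p]-[a])=-1$, a contradiction. ∎

For the converse we construct a cyclic contraction. If (10) holds, it is trivial, so $A=A'$ is cancellative.

**Lemma 9.** (a) *If the homology of a cycle $c$ is a positive multiple of a primitive vector $u$, then some cycle $c_0$ made of arrows of $c$ has homology $u$.*

(b) $N=C\cap M$.

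*Proof.* (a) The cycle $c$ lifts to a closed path on the cylinder $\mathbb R^2/\mathbb Zu$. Decompose this into simple closed paths. Each has homology $0$ or $\pm u$, so one has homology $u$.

(b) Let $m\in C\cap M$. Subtracting $(\min_\ell x_\ell(m))[\sigma]$, we may assume that $m$ is a nonzero element of some $F_\ell$. A positive multiple of $m$ is the class of a product $c$ of the two extremal cycles at $i_\ell$. Take $c_0$ as in (a). For some $n\ge1$, the elements $m$ and $n[c_0]$ have the same homology. Since $x_\ell$ vanishes on both, they are equal. ∎

**Proposition 10.** *Let $Y$ be the set of arrows lying in no $x_\ell$. Contracting a maximal forest in $Y$ is a cyclic contraction.*

*Proof.* Every face keeps its arrow of $x_1$. So the result $Q'$ is a dimer quiver with the same faces, and the $x_\ell$ are perfect matchings of it. The relation of a contracted arrow becomes the equality of two unit cycles, so $\psi(I)\subset I'$. The $x_\ell$ are nonnegative on $N'$, so $N'=N$ by Lemma 9. It remains to show that $A'$ is cancellative and nondegenerate.

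Because $x_\ell$ is sourceless in $Q$, every vertex of $\tilde Q'$ is reached by $x_\ell$-free paths from arbitrarily far away. If all of $Y$ was contracted, Proposition 4 finishes the proof.

Otherwise the remaining arrows of $Y$ are loops in $Q'$. They have class $0$, so each bounds a disc. We show that they can be erased.

First, such a disc has no interior vertex. Suppose $w$ lies inside a $Y$-loop at $v$ in $\tilde Q'$. For every $\ell$ there is then an $x_\ell$-free path $p_\ell$ from $v$ to $w$. These paths are geodesics, so they have the same class. Thus $p_1$ avoids every $x_\ell$ and consists of loops, which is absurd.

Now take an innermost $Y$-loop $y$. The faces inside it, joined across arrows, form a tree. Each $x_\ell$ is a perfect matching of this tree, and together they cover its edges. A tree has at most one perfect matching, so this tree is a single edge. The disc therefore contains one loop $b$, and its two faces are $b$ and $by$.

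The relation of $b$ says that $y$ equals a vertex. The relation of $y$ expresses $b$ in terms of other arrows. So erasing $y$ and $b$ gives a dimer quiver with the same algebra and the same paths up to flips.

Repeat this until no $Y$-loop is left, and call the result $Q''$. Every arrow of $Q''$ lies in one of the sourceless matchings $x_\ell$. By Proposition 4, $A'\cong A''$ is cancellative. The $Y$-loops of $Q'$ are pseudo-arrows, so $Q'$ is nondegenerate. ∎

We record one consequence. Call an arrow of $Q$ *active* if it lies in some but not all of the $x_\ell$. The contracted and erased arrows are not active. Every arrow of $Q''$ is active, since $Q''$ has no unit cycle of length one. The graph of faces of $Q''$ is connected, so:

> $(**)$ Any two active arrows are linked by a chain of active arrows in which consecutive ones share a face.

## 6. Abstractly isomorphic corner rings

Since (6) implies (5), it remains to show that (5), for $A$ or for $\Lambda$, implies (E).

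### The ghor algebra

Call a face $F\ne0$ of $C$ *missing at $i$* if no $F$-cycle passes through $i$.

We use these standard facts about the toric ring $S=k[C\cap M]$; see [F]. It is noetherian and normal. Its closed points fall into tori $O_F$, one of dimension $\dim F$ for each face $F$ of $C$. The monomials that do not vanish on $O_F$ are the $\chi^m$ with $m\in F$. The closure of $O_F$ is the union of the $O_{F'}$ with $F'\subset F$.

**Lemma 11.** *The algebra $B_i$ determines, in each dimension, the number of maximal missing faces at $i$.*

*Proof.* By $(*)$ we have $\chi^{[\omega]}S\subset B_i$. Since $S$ is noetherian and normal, it follows that
$$S=\{f\in\operatorname{Frac}B_i:\text{ some }0\ne b\in B_i\text{ has }bf^n\in B_i\text{ for all }n\}.$$
So $B_i$ determines $S$. It also determines the common zero set $V\subset\operatorname{Max}S$ of all nonzero $b\in B_i$ with $S\subset B_i[b^{-1}]$. For $F\ne0$, we show that $O_F$ lies in $V$ if $F$ is missing, and is disjoint from $V$ otherwise. The maximal missing faces then correspond to the components of $V$ of positive dimension.

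Suppose $F$ is missing. The elements of $B_i$ are then constant on $O_F$, while some element of $S$ is not. So every $b$ as above vanishes on $O_F$.

If $F=C$, take $b=\chi^{[\omega]}$. Finally, let $F$ be a proper face and $c$ an $F$-cycle at $i$. We claim that $b=\chi^{[c]}$ works, that is, $N\subset M_i-\mathbb N[c]$.

The monoid on the right contains the class of every cycle that meets $c$. So it contains $[\sigma]$ and $[c_0]$, with $c_0$ as in Lemma 9(a). It also contains $-[c_0]$, since $[c]$ is a positive multiple of $[c_0]$. A cycle disjoint from $c$ has homology parallel to that of $c_0$, so its class lies in $\mathbb Z[c_0]+\mathbb N[\sigma]$. This proves the claim. ∎

**Proposition 12.** *If the $B_i$ are pairwise isomorphic, then (E) holds.*

*Proof.* **No facet is missing.** Put $f_\ell(i)=1$ if $F_\ell$ is missing at $i$, and $f_\ell(i)=0$ otherwise. By Lemma 11, $\sum_\ell f_\ell$ is constant.

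Every $F_\ell$-cycle meets one of the two extremal cycles at $i_\ell$. By Lemma 3, it follows that $f_\ell(i)=0$ exactly when some $x_\ell$-free path runs from $i$ to $i_\ell$. So $f_\ell$ does not decrease along arrows outside $x_\ell$.

Along an arrow of $Y$ no $f_\ell$ decreases, so none changes. Hence $f_\ell$ descends to the quiver $Q'$ of Proposition 10. There $x_\ell$ is simple, by Propositions 5 and 6(a). So $f_\ell$ is constant, with value $f_\ell(i_\ell)=0$.

Every vertex now lies on an $x_\ell$-free cycle through $i_\ell$, and hence on a cycle with class in the relative interior of $F_\ell$. Repeating such a cycle forever gives an infinite path in $\tilde Q$, which we call an *$\ell$-path*. It is $x_\ell$-free, and its asymptotic direction is interior to the $\ell$-th sector.

**No ray is missing.** Put $g_\ell(i)=1$ if $\rho_\ell$ is missing at $i$, and $g_\ell(i)=0$ otherwise. By Lemma 11, $\sum_\ell g_\ell$ is constant. For an arrow $a$, write
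$$dg_\ell(a)=g_\ell(\mathrm h(a))-g_\ell(\mathrm t(a)),\qquad\delta_\ell(a)=x_{\ell+1}(a)-x_\ell(a).$$

*(i) If $\delta_\ell(a)=0$, then $dg_\ell(a)=0$.*

If $a$ lies in both matchings, replace it by the arrows of $a^+$. So assume that it lies in neither. Suppose $\mathrm t(a)$ lies on a $\rho_\ell$-cycle $c$. Lift $c$ to a two-way infinite path $\tilde c$ through $\mathrm t(a)$.

An $\ell$-path and an $(\ell+1)$-path from $\mathrm h(a)$ go off to opposite sides of $\tilde c$, so one of them meets $\tilde c$. This gives a path $p$ that begins with $a$, has both ends on $\tilde c$, and avoids one of $x_\ell,x_{\ell+1}$. Now $\delta_\ell$ vanishes along $\tilde c$ and sums to zero around closed walks in $\tilde Q$. So $p$ avoids both matchings. In $Q$, it closes up along $c$ to a $\rho_\ell$-cycle through $\mathrm h(a)$.

The case where $\mathrm h(a)$ lies on a $\rho_\ell$-cycle is symmetric, using infinite paths that end at $\mathrm t(a)$.

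*(ii) For each arrow $a$, the set $\{\ell:a\in x_\ell\}$ is a cyclic interval.*

Otherwise there are indices $\ell_1,\ell_2,\ell_3,\ell_4$ in cyclic order, with $a$ in $x_{\ell_2},x_{\ell_4}$ and not in $x_{\ell_1},x_{\ell_3}$. Form one curve from an $\ell_1$-path and an $\ell_3$-path starting at $\mathrm h(a)$. Form another from an $\ell_2$-path and an $\ell_4$-path starting at $\mathrm t(a)$. Their ends alternate at infinity, so they meet.

We obtain two geodesics from $\mathrm t(a)$ to a common vertex. One begins with $a$, and the other avoids a matching that contains $a$. This is impossible, since they have the same class.

*Conclusion.* Let $a$ be active. By (ii), $\delta_\ell(a)$ is nonzero for exactly two $\ell$, with values $1$ and $-1$. By (i) and the identity $\sum_\ell dg_\ell=0$, there is a number $\varepsilon(a)$ with
$$dg_\ell(a)=\varepsilon(a)\,\delta_\ell(a)\qquad\text{for all }\ell.$$
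On the other arrows, $dg_\ell$ and $\delta_\ell$ both vanish.

Summing around a face shows that $\varepsilon$ agrees on its arrows in $x_\ell$ and $x_{\ell+1}$. Hence it agrees on all active arrows of that face. By $(**)$, $\varepsilon$ is constant. Summing around a $\rho_{\ell-1}$-cycle, on which $\delta_\ell$ has positive sum, gives $\varepsilon=0$. So each $g_\ell$ is constant, with value $g_\ell(i_\ell)=0$. ∎

### The dimer algebra

We reduce this case to the previous one by counting factors.

**Lemma 13.** *A path $g\notin\sigma A$ of degree $n$ has $O(n^2)$ right factors among the paths of $A$. The implied constant depends only on $Q$.*

*Proof.* The representatives of $g$ have length at most $n$ and contain no unit cycle. Call a flip $a^+\to a^-$ *positive*. Let $(\xi,\eta)$ be coordinates on the plane, and lift all representatives from a common vertex near the origin. The integral $\int\xi\,d\eta$ along a lift is $O(n^2)$. A positive flip lowers it by the area of two faces. So every sequence of positive flips has length $O(n^2)$.

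Two different subpaths of the form $a^+$ in a representative cannot overlap in an arrow. If they did, they would run around the same face and together contain a unit cycle. So any two available positive flips are disjoint and commute.

By induction, as in the diamond lemma, any two maximal sequences of positive flips from a given path are related by interchanging consecutive disjoint flips. The same holds for negative flips. In particular, negative flips lead from every representative to the same final path $g_0$. Thus every representative lies on a maximal positive sequence starting at $g_0$.

Consider the initial subpaths of the paths in such a sequence, as elements of $A$. Each flip adds boundedly many, so there are $O(n^2)$ of them. Interchanging two disjoint flips does not change this set. It therefore contains every right factor of $g$. ∎

**Proposition 14.** *Every $k$-algebra isomorphism $\phi:e_iAe_i\to e_jAe_j$ induces an isomorphism $B_i\to B_j$.*

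*Proof.* Let $\pi:e_iAe_i\to B_j$ be $\phi$ followed by the quotient map. It suffices to show that $\pi(\sigma_i)\ne0$. Since $B_j$ is a domain, $\pi$ then kills the $\sigma$-power torsion and factors through $B_i$. The same argument applies to $\phi^{-1}$.

Suppose $\pi(\sigma_i)=0$. As $B_j$ has transcendence degree $3$, there are cycles $p_1,p_2,p_3$ at $i$ with algebraically independent images. By Lemma 1, for large $K$ the element $z=\phi^{-1}(\sigma_j^K)$ kills their commutators. It is central in $e_iAe_i$, and $\pi(z)\ne0$.

Put $y=zp_1^np_2^np_3^n$. Since $\pi(y)\ne0$, some path $g$ occurring in $y$ has $\pi(g)\ne0$. Then $g\notin\sigma A$ and $\deg g=O(n)$.

The factors $p_1,p_2,p_3$ in $y$ can be reordered freely. So for all $0\le\alpha,\beta,\gamma\le n$, every path occurring in $y$ has the right factor $p_1^\alpha p_2^\beta p_3^\gamma$. These $(n+1)^3$ factors have distinct images under $\pi$. For large $n$ this contradicts Lemma 13. ∎

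By Propositions 12 and 14, condition (5) for $A$ or for $\Lambda$ implies (E). This completes the proof of the Theorem. ∎
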